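\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\RCA}{\textup{\textsf{RCA}}_0}
\newcommand{\WKL}{\textup{\textsf{WKL}}_0}
\newcommand{\ACA}{\textup{\textsf{ACA}}_0}
\newcommand{\PP}{\textup{\textsf{P}}}
\newcommand{\STP}{\textup{\textsf{STP}}}
\newcommand{\TR}{\Pi^0_1\textup{-\textsf{TRANS}}}
\newcommand{\INV}{\textup{\textsf{INV}}_{\textup{\textsf{ns}}}}
\newcommand{\PROJ}{\textup{\textsf{PROJ}}_{\textup{\textsf{ns}}}}
\newcommand{\HAC}{\textup{\textsf{HAC}}_{\textup{\textsf{int}}}}
\newcommand{\CI}{\mathfrak{CI}}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title[Invariant subspaces and effectiveness]{Invariant subspaces and the limits of the effectiveness of Nonstandard Analysis}
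\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Bernstein--Robinson invariant subspace theorem is the classic example of a theorem first proved by Nonstandard Analysis. We determine its computational content, and that of the theorems of Aronszajn--Smith and Lomonosov on Hilbert space. All three fail in computable mathematics: there is a computable trace class operator for which every nonzero computable vector is cyclic. For computable compact operators, finding a nonzero vector in a proper invariant subspace takes exactly a PA degree, and finding the projection onto such a subspace takes exactly $\emptyset'$. For hyperinvariant subspaces, the answers are a PA degree over $\emptyset'$ and $\emptyset''$. In Reverse Mathematics, the Bernstein--Robinson theorem is equivalent to $\WKL$, while Lomonosov's theorem is equivalent to $\ACA$. Two nonstandard versions of the invariant subspace theorem are equivalent to fragments of Nelson's axioms \emph{Standard Part} and \emph{Transfer}.
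\end{abstract}
\maketitle

\section{Introduction}
Do nonstandard existence proofs conceal constructions? In \cite{Sa}, Sanders argues that they do on a large scale. His template $\CI$, based on \cite{BBS}, turns nonstandard proofs into effective theorems. When a proof uses \emph{Standard Part} or \emph{Transfer}, the extracted algorithm may call a non-computable oracle, and it remains to be decided whether a better proof would avoid this. The case studies in \cite{Sa} are classical theorems whose strength was largely known. Here we settle the matter for the best-known theorem that Nonstandard Analysis itself produced.

Aronszajn and Smith \cite{AS}, following unpublished work of von Neumann, showed that compact operators have nontrivial invariant subspaces. Bernstein and Robinson \cite{BR} solved a problem of Smith and Halmos by extending this to polynomially compact operators on Hilbert space. They triangularise a hyperfinite matrix and take a standard part. Halmos \cite{Ha} then removed the infinitesimals from the proof, and Lomonosov \cite{Lo} showed that a nonzero compact operator even has a nontrivial hyperinvariant subspace. None of these proofs provides an algorithm. We show that no proof can, and we identify exactly what is missing.

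\subsection{Aim and results}
Operators are bounded and act on complex $\ell^2$. Subspaces are closed and projections are orthogonal. A subspace is \emph{hyperinvariant} for $K$ if it is invariant under every operator commuting with $K$. A vector $x$ is \emph{cyclic} for $K$ if the vectors $K^nx$, $n\ge0$, have dense span.

\begin{thm}\label{A}
There is a computable trace class operator $K$ such that every nonzero computable vector is cyclic for both $K$ and $K^*$.
\end{thm}

Thus, if $M$ is a nontrivial invariant subspace of $K$, neither $M$ nor $M^\perp$ contains a nonzero computable vector. This is stronger than the absence of a uniform algorithm, and it holds although $K$ is a computable norm limit of finite rational matrices. The full classification is as follows.

\begin{thm}\label{B}
A set $X\subseteq\N$ computes the object on the left, for every nonzero computable compact operator, if and only if it satisfies the condition on the right.
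\begin{center}\upshape\small
\begin{tabular}{l|l}
a nonzero vector in a proper invariant subspace & $X$ has PA degree\\
the projection onto a nontrivial invariant subspace & $X\ge_T\emptyset'$\\
a nonzero vector in a proper hyperinvariant subspace & $X$ has PA degree over $\emptyset'$\\
the projection onto a nontrivial hyperinvariant subspace & $X\ge_T\emptyset''$
\end{tabular}
\end{center}
In each row, a single computable trace class operator shows necessity.
\end{thm}

Two unit vectors $x,y$ form an \emph{invariant pair} for $T$ if $\ip{T^nx}{y}=0$ for all $n\geq0$. They form a \emph{hyperinvariant pair} if $\ip{Sx}{y}=0$ for all $S$ commuting with $T$. Classically, this says that $x\in M$ and $y\in M^\perp$ for some (hyper)invariant $M$.

\begin{thm}\label{C}
Over $\RCA$, each of the following is equivalent to $\WKL$.
\begin{enumerate}[\upshape(i)]
\item Every compact operator has a nonzero non-cyclic vector.
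\item Every polynomially compact operator has an invariant pair.
\end{enumerate}
Each of the following is equivalent to $\ACA$.
\begin{enumerate}[\upshape(i)]\setcounter{enumi}{2}
\item Every compact operator has a nontrivial invariant subspace with a projection.
\item Every nonzero compact operator has a hyperinvariant pair.
\item Every nonzero compact operator has a nontrivial hyperinvariant subspace with a projection.
\end{enumerate}
\end{thm}

In particular, Lomonosov's theorem (iv) is strictly stronger than the Bernstein--Robinson theorem (ii). In Section \ref{NSA}, we obtain the corresponding equivalences for the fragments $\STP$ and $\TR$ of \emph{Standard Part} and \emph{Transfer} studied in \cite{Sa}.

\subsection{Methodology}
Our operators are limits of nilpotent matrices. The difficulty is that information arriving at stage $s$ may move the operator by at most $2^{-s}$, and must nevertheless affect \emph{all} invariant subspaces at a precision fixed long before. We proceed in three steps.
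\begin{enumerate}
\item We \emph{exclude} a pair of directions $u,v$: we ensure that no invariant pair $(x,y)$ has both $\ip xu$ and $\ip vy$ large. This can be done by an arbitrarily small perturbation.
\item We repeatedly replace the current space by two copies in a very skew position. A small perturbation at any later time can force $x$ towards either copy, while all other such choices remain open. For projections, we instead mix a coordinate with a distant one, whose index records the time of an event.
\item For hyperinvariant pairs, we exclude by means of a commuting operator. Such an exclusion can be withdrawn, which accounts for the extra Turing jump.
\end{enumerate}

We know of no earlier lower bound for any row of Theorem \ref{B}. The closest result in computable analysis is due to Pour-El and Richards \cite[Ch.~4]{PR}: a computable compact self-adjoint operator can have a nonzero kernel without nonzero computable elements. Its other eigenspaces are computable, however. Our upper bounds start from Hilden's proof of Lomonosov's theorem \cite{Mi}.

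Some of our tools have relatives in operator theory. The leading coefficient argument in Lemmas \ref{chain} and \ref{arrow} is classical for weighted shifts. The recent counterexample to the invariant subspace problem \cite{Cl} (see \cite{Tao}) also couples copies of finite blocks by small perturbations, and uses a stability property like Lemma \ref{stable}. Our `arrows' are finite-dimensional analogues of the backward intertwiners of \cite{OA}. The operators in \cite{Cl,OA} are necessarily non-compact and do not yield the above theorems.

\section{Background}
In this section, we fix our representations and list the logical facts that we use.

\subsection{Operators 101}
Let $e_0,e_1,\dots$ be the \emph{coordinate vectors} of $\ell^2$. Inner products are linear in the first argument, and $vu^*$ is the operator $x\mapsto\ip xu v$. A finite matrix acts on an initial segment of the coordinates and is zero on the others.

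A vector is coded by a fast Cauchy sequence of finitely supported vectors over $\mathbb Q(i)$. A bounded operator $T$, in particular a projection, is coded by the sequence $(Te_k)$ and a bound. A \emph{compact} operator is coded by finite matrices $F_s$ over $\mathbb Q(i)$ with $\|F_{s+1}-F_s\|\le2^{-s}$; see \cite{BD,EM} for this notion and equivalent ones. An operator $T$ is \emph{polynomially compact} if $p(T)$ is compact for some nonzero polynomial $p$. In $\RCA$, `$x$ is non-cyclic' means that there are a vector $z$ and $r>0$ with $\|p(K)x-z\|\ge r$ for all polynomials $p$.

\subsection{Degrees and Reverse Mathematics}
A set has \emph{PA degree over $Y$} if it computes a total $\{0,1\}$-valued function which agrees with $\Phi_e^Y(e)$ whenever the latter is $0$ or $1$. For $Y=\emptyset$ we speak of a \emph{PA degree}. A set of PA degree over $Y$ computes every member of some $\omega$-model of $\WKL$ containing $Y$. There is such a set $X$ with $X'\equiv_TY'$ (\cite{JS}, \cite[VIII.2]{Si}).

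We refer to \cite{Si} for Reverse Mathematics. The base theory $\RCA$ proves bounded $\Sigma^0_1$-comprehension. Hence it can select a maximal independent subfamily of finitely many vectors, and project onto their span. It also proves Hilbert's Nullstellensatz over $\mathbb C$ \cite{ST}. The system $\WKL$ is equivalent to $\Sigma^0_1$-separation and proves the Heine--Borel theorem for compact metric spaces. The system $\ACA$ is equivalent to the existence of ranges of functions. It proves that nonempty closed subsets of compact metric spaces have dense sequences, and that the closed span of a sequence of vectors has a projection (see \cite{Si,AvS}). In both cases, one Turing jump suffices.

\subsection{Internal set theory}
The system $\PP$ from \cite{BBS} and \cite[\S2.1]{Sa} is Peano arithmetic in all finite types with a predicate `standard'. It has external induction, Idealisation, and the axiom $\HAC$. The latter turns $(\forall^{\rm st}a)(\exists^{\rm st}b)\varphi(a,b)$, for internal $\varphi$, into a standard functional providing a finite list of candidates for $b$. If $\PP$ together with internal axioms proves such a statement, a closed term of G\"odel's $\textsf T$ provides such a list for all $a$ \cite[Theorem 7.7]{BBS}.

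The axiom $\STP$ says that every binary sequence agrees with some standard one at all standard arguments. The axiom $\TR$ says that a standard $f:\N\to\N$ with a zero has a standard zero. In $\PP$, the standard sets satisfy $\RCA$. They satisfy $\WKL$ given $\STP$, and $\ACA$ given $\TR$ \cite[\S\S4.1--4.2]{Sa}.

\section{Main results I: Lower bounds}\label{lower}
In this section, we construct the four operators of Theorem \ref{B}. All matrices, bases and parameters in the constructions are real and rational.

\subsection{Frames and tolerances}
A \emph{frame} is a space $E=\operatorname{span}(e_0,\dots,e_{d-1})$ with a basis $(v_p)_{p\in V}$. We call the indices \emph{vertices}, and write $(u_p)$ for the dual basis of $E$. A matrix $R$ on $E$ has an \emph{edge} $p\to q$ if $\ip{Rv_p}{u_q}\ne0$. A finite family of matrices is \emph{acyclic} if its edges contain no directed cycle or loop. It then has a \emph{height function} $h:V\to\{1,\dots,d\}$, which strictly increases along edges.

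Each construction runs in stages. At the start of stage $s$, we have a frame on a space $E_s$ and a matrix $F=F_s$ on $E_s$. Every stage adds at least one \emph{new coordinate}, always the next unused $e_k$. We may also keep finitely many auxiliary matrices that commute with $F$, called \emph{live}.

From time to time we impose a \emph{tolerance} $\gamma>0$, beginning with $\gamma=1/2$. The $m$-th modification of our matrices ($m\ge1$), made at stage $s$, is \emph{small} if it changes each of them by at most $2^{-m-s}\gamma$, for every $\gamma$ imposed so far. Here we measure a change by the sum of the absolute values of its entries. All our modifications will be small. Hence $K=\lim F_s$ is a computable compact operator with summable entries, so it is trace class. Moreover, $\|K-F\|\le\gamma$ if $F$ was current when $\gamma$ was imposed. A matrix which stays live forever converges in the same way to an operator commuting with $K$.

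A unit vector is \emph{visible at stage $s$} if its projection to $E_s$ has norm greater than $2^{-s}$. Every unit vector is visible at almost all stages.

\begin{defi}
A pair of vectors $(x,y)$ \emph{meets} a pair of vertices $(p,q)$ \emph{above $a$} if $|\ip x{u_p}|>a$ and $|\ip{v_q}y|>a$.

Let $T$ be a matrix on $E$ or the identity of $\ell^2$. Then $(F,T)$ \emph{excludes} $(p,q)$ if, whenever $x,y\in E$ meet $(p,q)$ above $0$, we have $\ip{F^nTx}y\ne0$ for some $1\le n\le\dim E$.
\end{defi}

\begin{lem}[Stability]\label{stable}
Suppose $(F,T)$ excludes $(p,q)$, and let $a>0$. One can compute $\gamma>0$ with the following property. If $\|K-F\|,\|S-T\|\le\gamma$, and $x,y$ are unit vectors with $|\ip{K^nSx}y|\le\gamma$ for $1\le n\le\dim E$, then $(x,y)$ does not meet $(p,q)$ above $a$.
\end{lem}
\begin{proof}
Put $f_n=\ip{F^nTx}y$ and $g=\ip x{u_p}\ip{v_q}y$. These are rational polynomials in the first $\dim E$ coordinates of $x$ and $\bar y$, and $g$ vanishes at the common zeros of the $f_n$. By the Nullstellensatz, we find an identity $g^m=\sum_nh_nf_n$ with rational polynomials $h_n$. Let $C$ be the sum of the absolute values of all their coefficients. If unit vectors $x,y$ meet $(p,q)$ above $a$, then $\max_n|f_n|>a^{2m}/C$. Choose $\gamma$ so small that the hypotheses give $\gamma+\|K^nS-F^nT\|\le a^{2m}/C$ for $1\le n\le\dim E$.
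\end{proof}

To \emph{exclude $(p,q)$ with precision $a$} means to arrange that some $(F,T)$ excludes $(p,q)$, and then to impose this $\gamma$ as a tolerance. The lemma gives:
\begin{itemize}
\item[(E1)] If $T$ is the identity, no invariant pair for $K$ meets $(p,q)$ above $a$.
\item[(E2)] If $T$ stays live forever, no hyperinvariant pair for $K$ meets $(p,q)$ above $a$.
\end{itemize}

\subsection{Two ways to exclude}
The first way adds a long path to $F$.

\begin{lem}[Chains]\label{chain}
Let $F$ be acyclic, and let $p\ne q$ be vertices with no path from $q$ to $p$. Add $d=\dim E$ new coordinates $z_1,\dots,z_d$ to the basis, and put
\[
F'=F+\varepsilon\Big(z_1u_p^*+\sum_{k<d}z_{k+1}z_k^*+v_qz_d^*\Big),\qquad\varepsilon>0.
\]
Then $F'$ is acyclic and $(F',1)$ excludes $(p,q)$.
\end{lem}
\begin{proof}
No path can leave the new chain and return to it, so $F'$ is acyclic. Let $(x,y)$ meet $(p,q)$ above $0$. Let $l\geq0$ be largest with $\ip{F^lx}{u_p}\ne0$, and $m\geq0$ largest with $\ip{F^mv_q}y\ne0$. Put $n=l+m+d+1$, and expand $\ip{F'^nx}y$ as a sum over paths of length $n$.

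Paths which avoid the chain, or stay inside it, have length less than $d$. Paths which start inside and end outside contribute multiples of $\ip{F^jv_q}y$ with $j\ge n-d>m$, and these vanish. Likewise, paths which start outside and end inside contribute multiples of $\ip{F^jx}{u_p}$ with $j>l$. The paths through the whole chain contribute
\[
\varepsilon^{d+1}\sum_{j+j'=l+m}\ip{F^jx}{u_p}\ip{F^{j'}v_q}y=\varepsilon^{d+1}\ip{F^lx}{u_p}\ip{F^mv_q}y\ne0.
\]
As $F'$ is nilpotent, this also shows $n<2d$.
\end{proof}

For small $\varepsilon$, this modification is small. The second way uses the commutant. We say that $F$ is in \emph{Jordan form} if the vertices are pairs $(\sigma,n)$, where $\sigma$ ranges over a finite set of \emph{blocks} and $n$ over a finite interval $I_\sigma\ni0$ of integers, and
\[
Fv_{\sigma,n}=v_{\sigma,n-1}\qquad(n\in I_\sigma).
\]
Here and below, $v_{\sigma,n}=0$ for $n\notin I_\sigma$. Suppose that $k\geq 1$ and
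\begin{equation}\label{legal}
\min I_\sigma+k\le\min I_\tau,\qquad\max I_\sigma+k\le\max I_\tau.
\end{equation}
The \emph{arrow} from $\sigma$ to $\tau$ with \emph{shift} $k$ sends $v_{\sigma,n}$ to $v_{\tau,n+k}$ for $n\in I_\sigma$, and vanishes on the other blocks. By \eqref{legal}, it commutes with $F$. Given an integer-valued \emph{rank} $r$ on the blocks, a matrix is \emph{ascending} if it is given as a linear combination of arrows $\sigma\to\tau$ with $r(\sigma)<r(\tau)$. Finitely many ascending matrices together with $F$ form an acyclic family.

\begin{lem}[Arrows]\label{arrow}
Let $F$ be in Jordan form, and let the live matrices be ascending. By a small modification, which keeps all old $v_p$ and $u_p$, one can enlarge the intervals so that the following hold.
\begin{enumerate}[\upshape(a)]
\item $F$ is in Jordan form, and each live matrix is the same combination of arrows as before, with the same shifts.
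\item Whenever $r(\sigma)<r(\tau)$, there is an arrow $T$ from $\sigma$ to $\tau$ such that $(F,T)$ excludes $(p,q)$ for all old vertices $p$ of $\sigma$ and $q$ of $\tau$.
\end{enumerate}
\end{lem}
\begin{proof}
We may assume $0\le r<R$. Let $L$ exceed all shifts in use, and also $2|n|$ for all old vertices $(\sigma,n)$. Enlarge $I_\sigma$ to
\[
[\,L(r(\sigma)-R),\ L(r(\sigma)+1)\,].
\]
Now \eqref{legal} holds whenever $r(\sigma)<r(\tau)$ and $k\le L$. Redefine $F$ and the live matrices as in (a).

Call a new vertex a \emph{head} if it lies above the old interval, and a \emph{tail} if it lies below. The edges between old vertices are unchanged. By \eqref{legal} for the old intervals, an edge into a head comes from a head, and an edge out of a tail goes to a tail. Let $h$ be a height function for the enlarged family, with values at most $N$. For each new vertex $p$, take a new coordinate $z_p$, and put
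\[
v_p=t^{h(p)-N-1}z_p\ \text{ for heads},\qquad v_p=t^{h(p)}z_p\ \text{ for tails}.
\]
Then $u_p$ is the reciprocal multiple of $z_p$. For each new edge $p\to q$, we have $v_qu_p^*=O(t)$ as $t\downarrow0$. So the modification is small for small $t$.

For (b), let $T$ have shift $L$, and let $(x,y)$ meet $(p,q)$ above $0$. Put $x_n=\ip x{u_{\sigma,n}}$ and $y_n=\ip{v_{\tau,n}}y$. Let $l$ be largest with $x_l\ne0$, and $l'$ least with $y_{l'}\ne0$. As $p,q$ are old, $m=l+L-l'\ge1$. Hence
\[
\ip{F^mTx}y=\sum_{n\in I_\sigma}x_ny_{n+L-m}=x_ly_{l'}\ne0.
\]
By nilpotence, $m$ is less than the new dimension.
\end{proof}

\subsection{Doubling and decoding}\label{doubling}
Suppose that $F$ and the live matrices are acyclic, with height function $h$. Let $a>0$. Put $g_p=\kappa t^{h(p)}$ and $Gv_p=g_pv_p$, where $t,\kappa>0$. We pass from $E$ to $E\oplus E$, the second summand consisting of new coordinates, and replace each of our matrices $R$ by $R\oplus GRG^{-1}$. Conjugation by $G$ multiplies the coefficient of an edge $p\to q$ by $t^{h(q)-h(p)}$. So this modification is small for small $t$, regardless of $\kappa$.

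Each vertex $p$ is replaced by vertices $p0$ and $p1$, in one of two ways:
\begin{align*}
\text{\emph{primal}:}\quad v_{pb}&=\big(v_p,(-1)^bg_pv_p\big), & u_{pb}&=\tfrac12\big(u_p,(-1)^bg_p^{-1}u_p\big);\\
\text{\emph{dual}:}\quad v_{pb}&=\tfrac12\big(v_p,(-1)^bg_pv_p\big), & u_{pb}&=\big(u_p,(-1)^bg_p^{-1}u_p\big).
\end{align*}
In both cases these are dual bases. Each edge $p\to q$ becomes the two edges $pb\to qb$ with the same coefficient, and there are no other edges. Choosing $\kappa$ small in the primal case and large in the dual case, we arrange that
\begin{align}
\text{primal:}\quad &u_p=u_{p0}+u_{p1}, &&\|v_{pb}-v_p\|\le a/2;\label{primal}\\
\text{dual:}\quad &v_p=v_{p0}+v_{p1}, &&\|u_{pb}-u_p\|\le a/2.\label{dual}
\end{align}
We call this \emph{doubling with parameter $a$}. Either line implies, for unit vectors $x,y$:
\begin{equation}\label{prop}
\text{if $(x,y)$ meets $(p,q)$ above $a$, it meets some $(pb,qb)$ above $a/2$.}
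\end{equation}

Our first two constructions follow one scheme. At the start of stage $s\ge0$, each vertex has a \emph{label} in $\{0,1\}^s$. The stage has three steps.
\begin{enumerate}[\textup{Step} 1.]
\item Choose $a_s>0$ with $a_s\sum_p(\|u_p\|+\|v_p\|)\le2^{-s-2}$, and $a_s\le a_{s-1}/2$ if $s>0$.
\item Double with parameter $a_s$, in the primal way if $s$ is even and in the dual way if $s$ is odd. The label of $pb$ is that of $p$ followed by $b$.
\item Add labelled vertices, keeping all existing $v_p$ and $u_p$.
\end{enumerate}
A pair of labels $(\sigma,\tau)$ has \emph{type $(j,b)$} if $j$ is the last position where they differ and $\tau_j=b$. The type of a pair of vertices is that of their labels. For a binary string $\theta$ of the same length as the labels, put
\[
r_\theta(\sigma)=\sum\{2^j:\sigma_j=\theta_j\}.
\]
If $(\sigma,\tau)$ has type $(j,\theta_j)$, then $r_\theta(\sigma)<r_\theta(\tau)$.

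For even $j$, define $\beta_x(j)$ as follows. For the vertices $p$ created in Step 2 of stage $j$, approximate $|\ip x{u_p}|$ within $a_j/2$. Pick a vertex with largest approximation, and output the last bit of its label. For odd $j$, define $\beta^y(j)$ in the same way from $|\ip{v_q}y|$, but output the opposite bit.

\begin{lem}[Decoding]\label{decode}
Let $x,y$ be visible at stage $j$, and let $s\ge j$. Suppose that, among the vertices present after Step 2 of stage $s$, the pair $(x,y)$ meets no pair of type $(j,b)$ above $a_s/2$. Then $\beta_x(j)=b$ if $j$ is even, and $\beta^y(j)=b$ if $j$ is odd.
\end{lem}
\begin{proof}
The projections of $x$ and $y$ to $E_j$ are $\sum_p\ip x{u_p}v_p$ and $\sum_q\ip y{v_q}u_q$. By Step 1, $(x,y)$ therefore meets some $(p,q)$ above $4a_j$ at the start of stage $j$.

Let $j$ be even. By \eqref{primal}, $|\ip x{u_{pc}}|>2a_j$ for some $c$. So the vertex $p'$ picked in the definition of $\beta_x(j)$ has $|\ip x{u_{p'}}|>a_j$. Also $|\ip{v_{qb}}y|>a_j$. If $\beta_x(j)\ne b$, then $(p',qb)$ has type $(j,b)$ and is met above $a_j$.

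Let $j$ be odd. By \eqref{dual}, the vertex $q'$ picked for $\beta^y(j)$ has $|\ip{v_{q'}}y|>a_j$, and $|\ip x{u_{p(1-b)}}|>a_j$. If $\beta^y(j)\ne b$, then $(p(1-b),q')$ has type $(j,b)$ and is met above $a_j$.

Appending the same bit to two labels preserves their type. So if the conclusion fails, \eqref{prop} and induction give a pair of type $(j,b)$ met above $a_s/2$ after Step 2 of every stage $s\ge j$.
\end{proof}

\subsection{Vectors}
We can now treat the first and third rows of Theorem \ref{B}.

\begin{thm}\label{T1}
Let $A_0,A_1$ be disjoint c.e.\ sets. There is a computable trace class operator $K$ such that, for every invariant pair $(x,y)$, each of $x$ and $y$ computes a set separating $A_0$ from $A_1$.
\end{thm}
\begin{proof}
Start with the single basis vector $e_0$ and $F=0$. There are no live matrices. A type $(j,b)$ is \emph{active} at stage $s$ if $j\le s$ and $\lfloor j/2\rfloor$ has entered $A_b$ by stage $s$. In Step 3, go through all pairs $(p,q)$ of active type among the vertices present after Step 2. Exclude each with precision $a_s/2$ by Lemma \ref{chain}, and give the new chain the label of $q$.

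To justify this, we maintain that $F$ is acyclic and that every edge either joins equal labels or has active type. Doubling preserves this, and active types remain active. As $A_0\cap A_1=\emptyset$, there is $\theta$ such that all active types have the form $(j,\theta_j)$. Then $r_\theta$ never decreases along an edge, and it is larger at $q$ than at $p$. So there is no path from $q$ to $p$, and Lemma \ref{chain} applies. The first new edge has the type of $(p,q)$, and the others join equal labels.

Let $(x,y)$ be an invariant pair. By (E1) and Lemma \ref{decode}, we have $\beta_x(2e)=\beta^y(2e+1)=b$ for almost all $e\in A_b$. Correcting finitely many values gives the separating sets.
\end{proof}

Take $A_b=\{e:\Phi_e(e)=b\}$. A unit vector which is non-cyclic for $K$, respectively $K^*$, is the first, respectively second, member of an invariant pair. So it has PA degree. This proves Theorem \ref{A}.

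\begin{thm}\label{T2}
Let $f:\N^2\to\{0,1\}$ be computable. There is a nonzero computable trace class operator $K$ such that, for every hyperinvariant pair $(x,y)$, each of $x$ and $y$ computes a total binary function which equals $\lim_sf(e,s)$ at every $e$ where this limit exists.
\end{thm}
\begin{proof}
We keep $F$ in Jordan form, with one block for each label. Start with one block, with interval $\{0,1\}$ and basis $e_0,e_1$. The initial tolerance ensures $K\ne0$. Each live matrix will be a sum of arrows of one common type.

At stage $s$, put $\theta_j=f(\lfloor j/2\rfloor,s)$ for $j\le s$. Before Step 1, discard every live matrix whose type is not of the form $(j,\theta_j)$. The others are ascending, so we can double. Doubling preserves the Jordan form. It turns an arrow $\sigma\to\tau$ into the sum of arrows $\sigma0\to\tau0$ and $\sigma1\to\tau1$, which have the same type.

In Step 3, apply Lemma \ref{arrow} with rank $r_\theta$. For each $j\leq s$ and each $(\sigma,\tau)$ of type $(j,\theta_j)$, declare the arrow from part (b) live. Use it to exclude, with precision $a_s/2$, all pairs of old vertices of $\sigma$ and $\tau$.

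Suppose $f(\lfloor j/2\rfloor,s)=b$ for all $s\ge s_0$, where $s_0\ge j$. Then the arrows of type $(j,b)$ introduced at stage $s_0$ stay live forever. By (E2), Lemma \ref{decode} applies to every hyperinvariant pair visible at stage $j$. We conclude as before.
\end{proof}

Choose $f$ with $\lim_sf(e,s)=\Phi_e^{\emptyset'}(e)$ whenever the latter is $0$ or $1$. Then every nonzero vector in a proper hyperinvariant subspace has PA degree over $\emptyset'$.

\subsection{Projections}
The remaining two constructions store the time of an event in the index of a coordinate. It is read off as follows.

\begin{lem}\label{marker}
Let $P$ be a projection, and let $w\ne w'$ be coordinate vectors with
\[
\|(1-P)(w+w')\|\le\tfrac18,\qquad\|P(w-w')\|\le\tfrac18.
\]
Then $w'$ occurs in the support of every vector within $\frac14$ of $Pw$.
\end{lem}
\begin{proof}
We have $2Pw-(w+w')=P(w-w')-(1-P)(w+w')$. Hence $|\ip{Pw}{w'}|\ge\frac38$.
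\end{proof}

In both constructions, stages are numbered from $1$, and each vertex has an \emph{owner} $i\in\N$. The vectors $v_p$ with a given owner span a coordinate subspace, which is also the span of their duals. These subspaces only grow, and those with owner less than $i$ together span a space containing $E_i$. Call $a>0$ \emph{fine for $i$} if $a\sum(\|u_p\|+\|v_p\|)\le2^{-i}$, summing over the current vertices with owner less than $i$. As in Lemma \ref{decode}, if $x,y$ are visible at stage $i$, then $(x,y)$ meets a pair of such vertices above $a$.

\begin{thm}\label{T3}
For every c.e.\ set $A$, there is a computable trace class operator $K$ such that the projection onto any nontrivial invariant subspace computes $A$.
\end{thm}
\begin{proof}
We may assume that $0\notin A$ and that $i$ does not enter $A$ before stage $i$. We identify vertices with their basis vectors, and give each an integer rank. Start with $F=0$ and the vertex $e_0$, of owner and rank $0$. At stage $s$, add a new coordinate $w_s$ as an isolated vertex, of owner $s$ and rank $0$. Then do the following for each $i$ entering $A$ at stage $s$.
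\begin{enumerate}
\item Take a new coordinate $w_i'$. Replace the vertex $w_i$ by $w_i^\pm=w_i\pm w_i'$, of owner $i$ and ranks $\pm i$. The dual vectors are $\frac12w_i^\pm$.
\item Choose $a\le\frac1{16}$ fine for $i$. For each vertex $p$ of owner less than $i$, exclude $(p,w_i^+)$ and $(w_i^-,p)$ with precision $a$ by Lemma \ref{chain}. The new chains have owner $i$, and rank $i$ and $-i$ respectively.
\end{enumerate}
We maintain that $F$ is acyclic and that rank never decreases along edges. Before (1), the only edges at $w_i$ come from rank less than $-i$ or go to rank greater than $i$. Both $w_i^+$ and $w_i^-$ inherit exactly these edges, so (1) preserves the invariant. In (2), the rank of $p$ lies strictly between $-i$ and $i$. So Lemma \ref{chain} applies, and the invariant is again preserved.

Let $P$ project onto a nontrivial invariant subspace $M$. Fix unit vectors $x\in M$ and $y\in M^\perp$. Let $i\in A$ be so large that both are visible at stage $i$. Then $|\ip x{u_p}|>a$ for one of the vertices $p$ in (2). Every unit $y'\in M^\perp$ forms an invariant pair with $x$, so $|\ip{w_i^+}{y'}|\le a$ by (E1). Thus $\|(1-P)w_i^+\|\le a$. In the same way, using $y$ and all unit $x'\in M$, we get $\|P(\frac12w_i^-)\|\le a$.

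From $P$ and $i$, compute a finitely supported vector within $\frac14$ of $Pw_i$, and a bound $B(i)$ on its support. The index of $w_i'$ is at least the stage at which $i$ enters $A$. By Lemma \ref{marker}, almost all $i\in A$ have entered by stage $B(i)$.
\end{proof}

\begin{thm}\label{T4}
There is a nonzero computable trace class operator $K$ such that the projection onto any nontrivial hyperinvariant subspace computes $\emptyset''$.
\end{thm}
\begin{proof}
Let $(W_i)_{i\ge1}$ be a standard list of the c.e.\ sets. Say that $i$ \emph{acts} when a new element enters $W_i$. We may assume that at most one $i$ acts at stage $s$, and that $i\le s$.

We keep $F$ in Jordan form. Each block has an owner $i$ and a rank in $\{-i,0,i\}$. Start with the initial block of Theorem \ref{T2}, of owner and rank $0$. Each live matrix will \emph{belong} to some $i$. It is an ascending combination of arrows, each having one end in a block of owner $i$ and rank $\pm i$, and the other end in a block of smaller owner.

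At stage $s$, add a block of owner $s$ and rank $0$, consisting of a new coordinate $w_s$ at position $0$. If $i$ acts, do the following.
\begin{enumerate}
\item Discard the live matrices belonging to $i$.
\item Let $D$ be the span of the vertices of owner $i$. Add a copy of $D$ on new coordinates. On the copy, let $F$ act as $t\,F|_D$, with $t>0$ so small that this modification is small, and let the live matrices vanish. Replace each block $\sigma$ of owner $i$ by blocks $\sigma\pm$, of owner $i$ and ranks $\pm i$, with
\[
v_{\sigma\pm,n}=(v_{\sigma,n},\pm t^{-n}v_{\sigma,n}),\qquad u_{\sigma\pm,n}=\tfrac12(u_{\sigma,n},\pm t^nu_{\sigma,n}).
\]
Let $w_i'$ be the copy of $w_i$.
\item Apply Lemma \ref{arrow}. For all blocks $\rho$ of owner less than $i$ and all $\sigma$ as in (2), declare the arrows $\rho\to\sigma+$ and $\sigma-\to\rho$ live and belonging to $i$. Use them to exclude the corresponding pairs of old vertices, with a precision $a$ chosen below.
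\end{enumerate}
Step (2) preserves the Jordan form. An arrow out of $\sigma$ becomes the sum of arrows out of $\sigma+$ and $\sigma-$, and an arrow into $\sigma$ becomes half the sum of arrows into them. The live matrices affected belong to some $i'>i$, so they remain ascending.

By induction, $w_i$ is a linear combination of the $v_{\sigma,0}$ of owner $i$, and also of the $u_{\sigma,0}$. So after (2) we can write
\[
w_i+w_i'=\sum_\sigma c_\sigma v_{\sigma+,0},\qquad w_i-w_i'=\sum_\sigma c'_\sigma u_{\sigma-,0}.
\]
At that point, choose $a$ fine for $i$ with $a\sum_\sigma(|c_\sigma|+|c'_\sigma|)\le\frac18$.

Let $P$ project onto a nontrivial hyperinvariant subspace. Suppose that $i$ is large and acts for the last time at stage $s$. The arrows introduced then stay live forever. The argument of Theorem \ref{T3}, with (E2) in place of (E1), gives $\|(1-P)v_{\sigma+,0}\|\le a$ and $\|Pu_{\sigma-,0}\|\le a$ for all $\sigma$. So Lemma \ref{marker} applies to $w_i$ and $w_i'$. After correcting finitely many values, $P$ thus computes a function $B$ such that, if $W_i$ is finite, $i$ does not act after stage $B(i)$.

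Applying this to the set which is $\{0\}$ if $e\in\emptyset'$ and empty otherwise, we see that $B$ computes $\emptyset'$. Hence $B$ decides whether $i$ acts after stage $B(i)$, that is, whether $W_i$ is infinite. This problem has degree $\emptyset''$.
\end{proof}

\section{Main results II: Reverse Mathematics and Nonstandard Analysis}
In this section, we prove the matching upper bounds and derive the equivalences.

\subsection{Upper bounds}
Lomonosov's theorem for a \emph{given sequence} of commuting operators needs only weak K\"onig's lemma.

\begin{thm}[$\WKL$]\label{upper}
Let $K\ne0$ be compact, and let $T_0,T_1,\dots$ commute with $K$. Let $\mathcal A$ be the unital algebra over $\mathbb Q(i)$ generated by $K$ and the $T_n$. There are unit vectors $x,y$ with $\ip{Tx}y=0$ for all $T\in\mathcal A$.
\end{thm}
\begin{proof}
It suffices to find nonzero $x,y$. If $K^2=0$, take nonzero vectors $x=Ke$ and $y=K^*e'$. Otherwise, scale so that $\|K\|\le1$, and choose $z=Kz_0$ with $\|Kz\|\ge2$.

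Let $\B$ be the set of complex sequences $b$ with $\sum_{k<n}|b_k|^2\le1$ for all $n$. It is a closed subset of a compact metric product space. Its elements need not have codes as vectors. However, $b\mapsto Kb$ and $b\mapsto K^*b$ are continuous maps from $\B$ to $\ell^2$, and $b\mapsto\ip vb$ is continuous for each vector $v$. Put $x_b=Kz+Kb$, so that $\|x_b\|\ge1$.

First, suppose that some $x=x_b$ satisfies $\|Tx-z\|\ge1$ for all $T\in\mathcal A$. For finitely many $T$, projecting $z$ off the span of the $Tx$ gives $\eta\in\B$ with $\ip{Tx}\eta=0$ and $|\ip z\eta|\ge1$. By Heine--Borel, one $\eta\in\B$ works for all $T$. Put $y=K^*\eta$. Then $\ip{Tx}y=\ip{KTx}\eta=0$, and $\ip{z_0}y=\ip z\eta\ne0$.

Secondly, suppose that there is no such $b$. By Heine--Borel, there are finitely many $T\in\mathcal A$ such that each $b\in\B$ has $\|Tx_b-z\|<1$ for one of them. Let $c\ge1$ bound their norms. By $\Sigma^0_1$-induction, for each $n$ some product $S$ of $n$ of them satisfies $\|SK^nz-z\|<1$. Since $\|z\|\ge2$, we get
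\begin{equation}\label{growth}
c^n\|K^n\|\,\|z\|\ge1\qquad\text{for all }n.
\end{equation}
Put $\rho=1/(2c)$. Consider the closed set of pairs $(\lambda,b)$ with $\rho\le|\lambda|\le2$, $b\in\B$, $\|Kb\|\ge\rho/2$, and $Kb=\lambda b$ coordinatewise. If it has an element, then $x=Kb$ is an eigenvector for $\lambda$. As $K$ is compact, some $y=(K-\lambda)^*e$ is nonzero, and $\ip{Tx}y=\ip{T(K-\lambda)x}e=0$.

If the set is empty, Heine--Borel gives $0<\delta<\rho/2$ such that $\|(\lambda-K)v\|\ge\delta$ for all unit $v$ and all $|\lambda|\ge\rho$. Let $F$ be a finite matrix with $\|K-F\|\le\delta/2$. Then $\|(\lambda-F)^{-1}\|\le2/\delta$ for $|\lambda|\ge\rho$, and all eigenvalues of $F$ have modulus less than $\rho$. For $N>n$, we have
\[
\frac1N\sum_{\lambda^N=\rho^N}\lambda^{n+1}(\lambda-F)^{-1}=F^n\big(1-(F/\rho)^N\big)^{-1}.
\]
Letting $N\to\infty$ gives $\|F^n\|\le2\rho^{n+1}/\delta$. Letting $F\to K$ gives the same bound for $\|K^n\|$, which contradicts \eqref{growth}.
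\end{proof}

\begin{thm}[$\ACA$]\label{upper2}
Every compact $K\ne0$ has a nontrivial hyperinvariant subspace with a projection.
\end{thm}
\begin{proof}
If $\ker K\ne0$, take $\ker K$, the orthogonal complement of the vectors $K^*e_k$. Now let $K$ be injective. The matrices of contractions commuting with $K$ form a closed subset of a product of discs. This set is $\Pi^0_1$ in $K$, since the code of $K$ lets us compute the entries of $KT-TK$ from those of $T$. Let $(T_n)$ be a dense sequence in it. Apply Theorem \ref{upper} to the operators $KT_n$ to obtain $x,y$, and let $M$ be the closed span of the vectors $KT_nx$.

The map $T\mapsto KTx$ is continuous from this set to $\ell^2$. Hence $M$ contains $KTx$ for every $T$ commuting with $K$. So $M$ is hyperinvariant, contains $Kx\ne0$, and is orthogonal to $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Necessity follows from Theorems \ref{T1}, \ref{T3}, \ref{T2} and \ref{T4}, in the order of the rows.

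If $X$ has PA degree, apply Theorem \ref{upper} in an $\omega$-model of $\WKL$ whose members are computable in $X$. This gives an invariant pair $(x,y)$ computable in $X$. The projection onto the closed span of the $K^nx$ is computable in $X'$, and we may choose $X'\equiv_T\emptyset'$. This proves the first two rows.

For the other two, follow the proof of Theorem \ref{upper2}. The projection onto $\ker K$ is computable in $\emptyset'$. So are the entries of the $T_n$, and therefore the vectors $KT_ne_k$. In the injective case, any $X$ of PA degree over $\emptyset'$ thus computes a suitable $x$ and the sequence $(KT_nx)$. The projection onto $M$ is computable in $X'$, and we may choose $X'\equiv_T\emptyset''$.
\end{proof}

\subsection{The equivalences}
\begin{proof}[Proof of Theorem \ref{C}]
Assume $\WKL$, and let $K=p(T)$ be compact. If $K\ne0$, Theorem \ref{upper} gives an invariant pair for $T$. If $K=0$, factoring $p$ gives a unit eigenvector $x$ of $T$, and any unit $y\perp x$ will do. So $\WKL$ proves (ii), which implies (i). By Theorem \ref{upper2}, $\ACA$ proves (v), which implies (iii) and (iv).

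For the reversals, we carry out Section \ref{lower} in $\RCA$, relative to given enumerations. The constructions are primitive recursive in these, since the Nullstellensatz is provable in $\RCA$. The invariants of the constructions are decidable properties of finite rational data. The extremal indices in Lemmas \ref{chain} and \ref{arrow}, and the corrections of finitely many values, exist by bounded $\Sigma^0_1$-comprehension. The induction in Lemma \ref{decode} is $\Sigma^0_1$.

Assume (i), and take $K$ from Theorem \ref{T1}. Let $x$ be a non-cyclic unit vector, witnessed by $z$ and $r$. We may take $z$ finitely supported. For each $N$, projecting $z$ off the span of $x,\dots,K^Nx$ gives a unit vector $y_N$, orthogonal to these, with $|\ip z{y_N}|\ge r$. So there is $j_0$ such that $x$ and all $y_N$ are visible at all stages $j\ge j_0$. Let $e\in A_b$ with $2e\geq j_0$, and let $(2e,b)$ be active at stage $s$. Apply Lemmas \ref{stable} and \ref{decode} to $(x,y_N)$ with $N=\dim E_{s+1}$. This gives $\beta_x(2e)=b$. Hence $\Sigma^0_1$-separation holds.

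By Theorem \ref{T3}, (iii) implies that the range of every function $g$ exists. For (iv), apply Theorem \ref{T2} with $f(e,s)=1$ if and only if $(\exists n\le s)(g(n)=e)$. All limits then exist, and we again obtain the range of $g$.
\end{proof}

\subsection{Standard Part and Transfer}\label{NSA}
First of all, no nonstandard proof of the Bernstein--Robinson theorem can yield an oracle-free algorithm via $\CI$.

\begin{cor}\label{noterm}
Let $\Delta$ be any set of internal sentences true in the full type structure over $\N$. Then $\PP+\Delta$ does not prove that every standard compact operator has a standard invariant pair.
\end{cor}
\begin{proof}
Otherwise, a closed term of G\"odel's $\textsf T$ maps each $K$ to a finite list containing an invariant pair. For computable $K$, all members of the list are computable. This contradicts Theorem \ref{A}.
\end{proof}

Secondly, we identify the nonstandard axioms involved. Call a code $(F_s)$ \emph{S-compact} if $F_s$ is standard for each standard $s$. The code itself may be nonstandard; for instance, it may describe a hyperfinite matrix. Consider the following principles.
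\begin{description}
\item[$\INV$] For every S-compact $K$, there are standard unit vectors $x,y$ with $\ip{K^nx}y\approx0$ for all standard $n$.
\item[$\PROJ$] For every standard compact $K$, there are a standard projection $P$ and standard unit vectors $x,y$ with $KP=PKP$, $Px=x$ and $Py=0$.
\end{description}
As usual in $\PP$, an arbitrary sequence is read as a fast Cauchy sequence by making it constant before the first violation.

\begin{thm}\label{ns}
The system $\PP$ proves $\INV\leftrightarrow\STP$ and $\PROJ\leftrightarrow\TR$.
\end{thm}
\begin{proof}
Assume $\STP$, and let $(F_s)$ be S-compact. By $\HAC$, there is a standard sequence of finite lists, the $s$-th of which contains $F_s$ for standard $s$. Code the positions of the $F_s$ in these lists by a binary sequence, and apply $\STP$. This gives a standard sequence which agrees with $(F_s)$ at standard $s$. Now Theorem \ref{C}(ii), applied among the standard sets, gives $\INV$.

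Assume $\INV$, and let $\alpha$ be any binary sequence. Run the construction of Theorem \ref{T1} with $e$ entering $A_{\alpha(e)}$ at stage $e$. Each standard stage depends on a standard initial segment of $\alpha$, so its data are standard. In particular, $K$ is S-compact. Let $x,y$ be given by $\INV$. They are visible from some standard stage on. Since tolerances imposed at standard stages are standard, Lemmas \ref{stable} and \ref{decode} give a standard $e_0$ with $\beta_x(2e)=\alpha(e)$ for all standard $e\ge e_0$.

The construction up to Step 2 of stage $2e$ uses only $\alpha(0),\dots,\alpha(e-1)$. So $\beta_x(2e)$ is primitive recursive in $x$ and these values. By recursion from $x$ and $\alpha(0),\dots,\alpha(e_0-1)$, we obtain a standard sequence. By external induction, it agrees with $\alpha$ at all standard arguments.

Assume $\TR$. Theorem \ref{C}(iii), applied among the standard sets, gives standard $P,x,y$. The required properties are $\Pi^0_1$ in the codes, so $\TR$ yields $\PROJ$.

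Finally, assume $\PROJ$, and let $g$ be standard with least zero $N$. Run the construction of Theorem \ref{T3}, with $i\ge1$ entering $A$ at the first stage $s\ge i$ such that $g$ has a zero $\le s$. The operator $K$ is obtained from $g$ by a closed term, so it is standard. Take $P,x,y$ from $\PROJ$, and a standard $i\geq1$ such that $x,y$ are visible at stage $i$. Then $N\le B(i)$, and $B(i)$ is standard. Hence $N$ is standard.
\end{proof}

\section{The bigger picture}
In this section, we return to the question from the introduction.

First of all, our results are consistent with the theorems of \cite{Sa}, but they limit the thesis that nonstandard practice is constructive. Osswald's view, discussed in \cite[\S1]{Sa}, is that work inside the nonstandard universe is constructive, while the passage back is not. By Corollary \ref{noterm}, that passage cannot be made effective for the Bernstein--Robinson theorem. By Theorem \ref{ns}, the nonstandard invariant subspace theorem implies the very standard part principle used to prove it.

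Secondly, the non-constructivity belongs to the theorem, and infinitesimals are not its cause. Theorem \ref{C} applies equally to the standard proofs of Aronszajn--Smith, Halmos and Hilden. Since Bishop's mathematics admits a recursive interpretation, it cannot prove that every compact operator has a nonzero non-cyclic vector. Randomness does not help either, as the sets of PA degree have measure zero \cite{JS}.

Finally, classical counterexamples to the invariant subspace problem must be non-compact. In computable mathematics, by Theorem \ref{A}, there is one in the trace class.

\end{document}
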